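\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\HH{\mathbb{H}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\d{\mathrm{d}}
\def\cc{\mathbf{c}}\def\eps{\varepsilon}
\def\cA{\mathcal{A}}\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}
\def\smax{s_{\max}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Tip growth with variable particle sizes:\\ geodesic limits, branching and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

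\begin{document}
\maketitle

\begin{abstract}
We consider the aggregate Loewner evolution ALE$(\alpha,\eta,\sigma)$ with $\eta>1$,
grown from a cluster with $k$ tips. For $\alpha=0$ and regularisation
$\sigma=\cc^\gamma$, with an explicit $\gamma\ge8$, Higgs showed that the
small-particle limit is the Laplacian path model. Higgs conjectured that for $\alpha>0$
the limit is the Laplacian path model with parameter $\alpha+\eta$. We show that this
conjecture is true exactly when $\alpha\gamma<1$.

More generally, we obtain this limit for every $\alpha>1-\eta$, in the Hausdorff metric,
when $\sigma$ lies in an explicit window. For $\alpha=0$ any
$\gamma>\max\{\frac{\eta+1}{2(\eta-1)},\frac23\}$ is allowed. For $\alpha>0$ and
$\eta<7+3\alpha$ the window includes a range in which the number of side branches tends
to infinity. We also treat the endpoint $\eta=1$, $\alpha=0$, and prove a central limit
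theorem for the growth of the arms.
\end{abstract}

\tableofcontents

\section{Introduction}

The aggregate Loewner evolution (ALE) of Sola, Turner and Viklund \cite{STV} extends the
Hastings--Levitov model \cite{HL} of planar growth. A cluster is built by composing slit
maps. The derivative of the current map, evaluated at distance $\sigma$ from the
boundary, determines where the next particle lands, through an exponent $\eta$, and how
large it is, through an exponent $\alpha$.

The Laplacian path model (LPM) of Carleson and Makarov \cite{CM} is deterministic.
Finitely many curves advance along hyperbolic geodesics to infinity, and compete through
the second derivatives of the conformal map at their tips. Higgs \cite{Higgs} connected
the two models when $\alpha=0$, so that all particles have the same capacity, and
$\sigma$ is extremely small.

We will prove convergence to the LPM when the capacities vary, and for much larger
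$\sigma$. The arguments of \cite{STV,Higgs} rely on every particle landing on the most
recent particle of its arm. In part of our range this is false. Our main tool is a lower
bound for the derivative of the cluster map which keeps track of every tip that the growth
has left behind.

\section{Preliminaries}

\subsection{Loewner's equation}

We describe a conformal map $\Phi$ of the exterior disc by the $2\pi$-periodic function
$F(w)=\Phi(e^{-iw})$ on the upper half-plane $\HH$. Angles are thus measured clockwise.

\begin{definition}
Let $K_0$ be a connected compact set with connected complement, containing the closed
unit disc, and let $F_0$ correspond to its exterior Riemann map. We call $K_0$ a
\emph{seed with $k$ tips} if there are real numbers $x_1(0)<\dots<x_k(0)<x_1(0)+2\pi$
such that $F_0$ extends holomorphically near each of them, $F_0'$ has a simple zero at
each of them, and for some constant $A$,
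\begin{equation}\label{seed}
|F_0'(w)|\ge A^{-1}\min\Big\{1,\ \min_j\operatorname{dist}(w,x_j(0)+2\pi\Z)\Big\},
\qquad w\in\HH .
\end{equation}
\end{definition}

The disc with $k$ radial needles used in \cite{Higgs} is such a seed. Indeed, by the
Schwarz--Christoffel formula, $z\Phi_0'/\Phi_0$ is a polynomial with simple zeros at the
$k$ preimages of the tips, divided by the square root of a polynomial vanishing at the
$2k$ preimages of the bases.

\begin{definition}
A \emph{history} is a pair of $\R^k$-valued paths $(a,S)$ started from $0$, where the
$a_j$ are non-decreasing, $\sum_ja_j(t)=t$, and $S$ is a left-continuous step function.
It is \emph{continuous} if $S=0$. Its \emph{tips} $x_j$ and \emph{trajectories} $z$ solve
\begin{equation}\label{flow}
\d x_j=\d S_j+\sum_{l\ne j}\cot\frac{x_j-x_l}2\,\d a_l,\qquad
\d z=\sum_l\cot\frac{z-x_l}2\,\d a_l .
\end{equation}
For $w\in\HH$ put $F_t(w)=F_0(z(0))$, where $z$ is the trajectory with $z(t)=w$. The
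cluster at time $t$ is $K_t=\C\setminus F_t(\HH)$.
\end{definition}

This is the Loewner chain with driving measure $\sum_j\dot a_j(t)\delta_{x_j(t)}$, and
$a_j(t)$ is the capacity added to the $j$th arm. Translates of $x_j$ by $2\pi\Z$ also
count as tips, and $d_t(w)$ is the distance from $w$ to the nearest tip at time $t$.
We write
\[
\omega_j(t)=\lim_{y\downarrow0}F_t(x_j(t)+iy),\qquad
\beta_j(t)=\lim_{y\downarrow0}\frac{|F_t'(x_j(t)+iy)|}{y}
\]
for the position of the $j$th tip in the plane and the modulus of the second derivative
there.

\subsection{Aggregate Loewner evolution}

The map $f_s$ which attaches a slit of capacity $s$ at $0$ is the time-$s$ map of
$\dot u=-\cot(u/2)$. It satisfies
\begin{equation}\label{slit}
\cos(f_s(u)/2)=e^{s/2}\cos(u/2).
\end{equation}

\begin{definition}
Fix $\alpha,\eta\in\R$ and $\cc,\sigma>0$, and put $t_0=0$. Let $\cF_n$ be the
$\sigma$-field of the first $n$ particles. In ALE$(\alpha,\eta,\sigma)$, the angle
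$\xi_n$ has conditional density proportional to $|F_{t_{n-1}}'(\xi+i\sigma)|^{-\eta}$
given $\cF_{n-1}$, and the $n$th particle has capacity
\[
s_n=\cc\,|\Phi_{t_{n-1}}'(e^{\sigma-i\xi_n})|^{-\alpha}.
\]
We set $t_n=t_{n-1}+s_n$ and
$F_{t_{n-1}+s}(w)=F_{t_{n-1}}(\xi_n+f_s(w-\xi_n))$ for $0\le s\le s_n$.
\end{definition}

To view the ALE as a history, assign particle $n$ to the arm $j_n$ whose tip is nearest
to $\xi_n$, and call $\theta_n=\xi_n-x_{j_n}(t_{n-1})$ its \emph{offset}. Then $S_{j_n}$
jumps by $\theta_n$ at time $t_{n-1}$, and $a_{j_n}$ grows at unit speed until $t_n$.

The derivative is of order $\sigma$ near a tip. The typical capacity of a particle is
therefore
\[
\eps:=\cc\,\sigma^{-\alpha}.
\]

\begin{remark}
For $\eta>1$ and sufficiently small $\sigma$, the ALE grown from the disc converges to a
single slit; see \cite[Theorem 1]{STV} for $\alpha=0$ and \cite[Corollary 10]{STV} for a
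version with $\alpha>0$. The combination $\alpha+\eta$ is known to govern the disc limits
which occur for $\alpha+\eta\le1$ and larger $\sigma$ \cite{NST}.
\end{remark}

\subsection{Laplacian path model}

\begin{definition}
The LPM with parameter $\zeta$ is the continuous history $\bar a$ satisfying
\begin{equation}\label{lpm}
\dot{\bar a}_j=\bar p_j,\qquad\text{where}\quad
p_j:=\frac{\beta_j^{-\zeta}}{\sum_l\beta_l^{-\zeta}} .
\end{equation}
Bars will always indicate quantities belonging to the LPM.
\end{definition}

This is the geodesic model of \cite{CM}, parameterised as in \cite{Higgs}. We check
existence and uniqueness for our seeds in Corollary~\ref{wellposed}.

Higgs \cite[Theorem 2.1]{Higgs} proved that ALE$(0,\eta,\sigma)$, grown from radial
needles, converges to the LPM with parameter $\eta$ in the Carath\'eodory topology when
\begin{equation}\label{higgs}
\eta>1,\qquad \sigma=\cc^{\gamma_H},\qquad
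\gamma_H=\max\Big\{\frac{2(\eta+2)}{\eta-1},\,8\Big\}.
\end{equation}
Conjecture 2.2 of that paper asserts that, under \eqref{higgs}, the limit for every
$\alpha\ge0$ is the LPM with parameter $\alpha+\eta$.

\subsection{Main results}

Fix a seed with $k$ tips and a time $T>0$. From now on $\zeta=\alpha+\eta$.

\begin{theorem}\label{main}
Let $\eta>1$ and $\alpha>1-\eta$. Suppose that $\eps\to0$ and $\sigma\le\eps^g$ for some
fixed
\begin{equation}\label{gstar}
g>g_*:=\max\Big\{\frac{\eta+1}{2(\eta-1)},\ \frac23,\
\frac{\alpha+\eta}{\alpha+2\eta-2}\Big\}.
\end{equation}
Then ALE$(\alpha,\eta,\sigma)$ converges to the LPM with parameter $\alpha+\eta$:
\[
\sup_{t\le T}\Big(|a(t)-\bar a(t)|+|x(t)-\bar x(t)|
+d_{\mathrm{Haus}}(K_t,\bar K_t)\Big)\to0\quad\text{in probability.}
\]
In particular the driving measures converge weakly on the cylinder, and the clusters
converge in the Carath\'eodory topology.

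The same conclusion holds for $\eta=1$ and $\alpha=0$ if $\cc\to0$ and
$\cc\log(1/\sigma)/\log(1/\cc)\to\infty$.
\end{theorem}

\begin{remark}
For $\sigma=\cc^\gamma$ with $\gamma>0$ and $\cc\to0$, the hypothesis on $\sigma$ reads
\[
\alpha<1/\gamma<\alpha+1/g_* .
\]
The third term in \eqref{gstar} is redundant unless both $\alpha>3$ and $\eta>3$. For
$\alpha=0$ we may thus replace $\gamma_H$ by any
$\gamma>\max\{\frac{\eta+1}{2(\eta-1)},\frac23\}$. The first of these exponents appears in
\cite[Theorem 2]{STV} for a simplified one-slit Markov model. The case $\eta=1$ of that
model is mentioned there without proof.
\end{remark}

The condition $\eps\to0$ cannot be dropped, and this settles the conjecture.

\begin{proposition}\label{failure}
Let $k\ge2$, $\eta>1$ and $\sigma\to0$, and suppose $\eps\not\to0$. For all sufficiently
small $T$, the cluster $K_T$ does not converge in distribution to $\bar K_T$, in either
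topology.
\end{proposition}

\begin{corollary}\label{conj}
Conjecture 2.2 of \cite{Higgs} is true for $0\le\alpha<1/\gamma_H$ and false for
$\alpha\ge1/\gamma_H$.
\end{corollary}

Call a particle a \emph{branch point} if at least two other particles are attached
directly to it.

\begin{theorem}\label{branching}
Let $\eta>1$, $\alpha>0$ and $\sigma=\eps^g$ with $g>g_*$, and put
$g_1=\frac{\alpha+\eta+1}{2(\eta-1)}$. Let $\eps\to0$. If $g>g_1$, then with probability
tending to $1$ there is no branch point by time $T$. If $g<g_1$, the number of branch
points tends to infinity in probability.
\end{theorem}

The interval $(g_*,g_1)$ is non-empty whenever $\eta<7+3\alpha$. So the LPM limit
persists after the arms have ceased to be simple chains of particles.

Finally we identify the fluctuations. Write $\langle X\rangle=\sqrt{1+X^2}$ and
$I_r=\int_\R\langle X\rangle^{-r}\d X$, and let $e_1,\dots,e_k$ be the standard basis of
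$\R^k$.

\begin{theorem}\label{clt}
Let $\eta>1$, $\alpha\ge0$, $\eps\to0$ and $\sigma\le\eps^g$ with $g>g_1+\frac12$. Then
$(a-\bar a)/\sqrt\eps$ converges in distribution in $C([0,T],\R^k)$ to the unique solution
of $Z=\cL Z+B$. Here $\cL$ is the linearisation of the LPM defined in
Lemma~\ref{linear}, and $B$ is a continuous centred Gaussian martingale with covariance
rate
\begin{equation}\label{cov}
\frac{I_{\eta+2\alpha}}{I_{\eta+\alpha}}\sum_l\bar p_l\,\bar\beta_l^{-\alpha}
(e_l-\bar p)(e_l-\bar p)^{\mathsf T}.
\end{equation}
\end{theorem}

\begin{remark}
For $k\ge2$ the limit is non-zero, so $\sqrt\eps$ is the exact order of the error. Unlike
the LPM, the fluctuations depend on $\alpha$ and $\eta$ separately.
\end{remark}

\begin{remark}
We do not determine the largest $\sigma$ for which the LPM is the limit. The last two
terms of \eqref{gstar} are used only to bound the mean of the offsets, and we do not
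expect them to be optimal.
\end{remark}

Section~\ref{tools} gives deterministic estimates for a class of \emph{regular} histories.
Section~\ref{prob} shows that the ALE is regular with high probability, and
Section~\ref{limit} compares it with the LPM. The cancellation of the singularity at a tip
in \eqref{Q} below is a version of a device of Carleson and Makarov
\cite[Section 4.2]{CM}. Its combination with martingale bounds and a singular Gr\"onwall
inequality is due to Higgs \cite[Section 5]{Higgs}.

\section{Analytic tools}\label{tools}

\begin{remark}
The letter $A$, and the symbols $O$ and $\asymp$, refer to constants which depend only on
the seed, on $T$, on the fixed exponents and on the integer $n_*$ below. They never depend
on $\cc,\sigma,\rho,\delta$ or the number of particles.
\end{remark}

We use Koebe's distortion theorem \cite[Section 1.3]{Pom} in two forms. In a strip
$0<\Im w\le A$, the function $|F_t'|$ changes by a bounded factor over a bounded
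hyperbolic distance. Also,
\begin{equation}\label{koebe}
|F_t'(x+iv)|/v\le A\,|F_t'(x+iv')|/v'\qquad(0<v'\le v\le1).
\end{equation}
For small $s$, \eqref{slit} shows that the slit has height $\ell\asymp\sqrt s$, and that
its preimage is an interval of length $\asymp\sqrt s$. It also gives
\begin{equation}\label{slit2}
f_s'(u)=e^{s/2}\frac{\sin(u/2)}{\sin(f_s(u)/2)},\qquad
f_s(u)=i\ell+\chi(u^2)\quad\text{for }|u|^2\le s/A,
\end{equation}
where $\chi$ is holomorphic, $\chi(0)=0$ and $|\chi'|\asymp s^{-1/2}$.

\subsection{Regular histories}

Fix an integer $n_*\ge1$, then a sufficiently small constant $\delta_0>0$, and let
$\rho,\delta\in(0,\delta_0]$. For a time interval $I$, let $a_j(I)$ be the increment of
$a_j$ and $S_j(I)$ the sum of the jumps of $S_j$ in $I$.

\begin{definition}
A particle is \emph{large} if its capacity is at least $\rho^2$, and \emph{small}
otherwise. A history made of $n$ complete particles, with $t_n\le T+1$, is
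\emph{regular} if:
\begin{enumerate}
\item[(R1)] all capacities are at most $\delta_0$, and no arm receives $n_*$ small
particles in succession;
\item[(R2)] $|S_j(I)|\le\delta\,\big(\sqrt{a_j(I)}\vee\rho\big)/\log(1/\rho)$ for every
$j$ and every interval $I$.
\end{enumerate}
We divide the particles on each arm into \emph{groups}, a group being \emph{finished} by
its first large particle. An arm is \emph{clean} if it has no unfinished group. For a
group $G$ let $\Theta_G=\sum_{m\in G}|\theta_m|$, and let $i_G$ be the number of large
particles in $G$ and in later groups on the same arm.
\end{definition}

Thus a group has at most $n_*$ particles, every offset is at most $\delta\rho$ in modulus,
and $|S|\le A\delta$. In a continuous history we regard all arms as clean and take
$\delta=0$.

The following elementary bound will be used twice. Suppose that $b$ is positive on
$[r_0,r_1)\subseteq[0,T+1]$, that its jumps sum to at most $e$ in modulus over any
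interval, and that between jumps $\dot b\ge-A_0b+B$ with $B\ge0$ whenever $b\le\lambda$.
Then
\begin{equation}\label{barrier}
b(r_1),\ b(r_1+)\ \ge\ e^{-A_0(T+1)}\min\Big\{\lambda,\ b(r_0)+\int_{r_0}^{r_1}B\Big\}-e .
\end{equation}
To see this, integrate the derivative of $e^{A_0(r-r_1)}b(r)$ from the last time at which
$b>\lambda$, or from $r_0$ if there is none, and sum the jumps by parts.

\begin{lemma}
There is a constant $L\in(0,1]$ such that, in every continuous or regular history,
distinct tips remain at distance at least $L$.
\end{lemma}

\begin{proof}
Put $x_{j+k}=x_j+2\pi$. We find constants $L_m>0$ with $x_{j+m}-x_j\ge L_m$ for all $j$,
by downward induction from $L_k=2\pi$. Suppose $b=x_{j+m}-x_j\le L_{m+1}/2$. Growth at
$x_j,\dots,x_{j+m}$ does not decrease $b$. Every other tip is at distance at least
$L_{m+1}/2$ from $[x_j,x_{j+m}]$, so growth there gives $|\dot b|\le Ab$. Now apply
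\eqref{barrier} with $e=A\delta$.
\end{proof}

For a trajectory $z$ and a tip $x_j$, write $u=z-x_j$ and $\phi(r)=|F_r'(z(r))|$. Since
$F_r(z(r))$ is constant, $\phi$ is inversely proportional to the modulus of the derivative
of the flow. Between jumps we have
\begin{gather}
\d u=\cot\frac u2\,\d a_j+u\sum_{l\ne j}R_l\,\d a_l,\qquad
R_l=\frac1u\Big(\cot\frac{u+x_j-x_l}2-\cot\frac{x_j-x_l}2\Big),\label{u}\\
\d\log\phi=\tfrac12\sum_l\Re\csc^2\frac{z-x_l}2\,\d a_l,\label{phi}
\end{gather}
and therefore
\begin{equation}\label{Q}
\d\log\frac{|u|}\phi=\sum_lQ_l\,\d a_l,\qquad
Q_l=\begin{cases}
\Re\big(\frac1u\cot\frac u2-\frac12\csc^2\frac u2\big),&l=j,\\[2pt]
\Re\big(R_l-\frac12\csc^2\frac{u+x_j-x_l}2\big),&l\ne j.
\end{cases}
\end{equation}
The poles at $u=0$ cancel. So $R_l$ and $Q_l$ are smooth functions of $(u,x)$ as long as
$z$ avoids the tips other than $x_j$. If $z$ is at distance at least $L/4$ from those
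tips, then
\begin{equation}\label{simple}
\d u=\frac2u\,\d a_j+O(|u|)\,\d r,\qquad \d\log(|u|/\phi)=O(1)\,\d r .
\end{equation}
All trajectories considered have bounded imaginary part, and in $\HH$ it is
non-increasing in time.

\subsection{The derivative near the tips}

\begin{lemma}\label{tip}
Consider a continuous or regular history on $[0,t]$ in which arm $j$ is clean. Let
$z(t)=x_j(t)+iy$ with $0<y\le1$. Put $\tau(r)=a_j(t)-a_j(r)$, and let
$\tilde u=u+S_j-S_j(t)$, a continuous function. Then
\begin{equation}\label{cone}
|u|\asymp|\tilde u|\asymp\Im u\asymp y+\sqrt\tau\quad\text{on }[0,t],
\end{equation}
and
\begin{equation}\label{formula}
\log\frac{|F_t'(x_j(t)+iy)|}y
=\log\Big|\frac{F_0'(x_j(0)+u(0))}{u(0)}\Big|-\sum_l\int_0^tQ_l\,\d a_l+O(\delta).
\end{equation}
In particular $|F_t'(x_j(t)+iy)|\asymp y$.
\end{lemma}

\begin{proof}
As the arm is clean, $u=\tilde u$ when $\tau<\rho^2$. By (R2) we therefore always have
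$|u-\tilde u|\le\delta\sqrt\tau/\log(1/\rho)$.

First consider the times at which $y+\sqrt\tau\le h$, for a small constant $h$. Suppose
that $|\tilde u|^2/(y^2+\tau)\in[C^{-1},C]$ on $[r,t]$. Since $R_l$ is real at $u=0$,
\eqref{u} gives
\[
\d(\tilde u^2)=(4+E_1)\,\d a_j+(\lambda+E_2)\,\tilde u^2\,\d r .
\]
Here $\lambda$ is real and bounded independently of $C$, and $E_1,E_2=O_C(\delta+h)$.
Hence
\begin{equation}\label{solved}
-\tilde u(r)^2=y^2e^{-\int_r^t(\lambda+E_2)}
+\int_r^t(4+E_1)\,e^{-\int_r^{r'}(\lambda+E_2)}\,\d a_j(r').
\end{equation}
Choose $C$ large and then $h,\delta_0$ small. Then \eqref{solved} strictly improves the
supposed bounds, so they hold throughout by continuity. It also shows that
$\arg(-\tilde u^2)$ is small, which gives \eqref{cone}. At the remaining, earlier, times
$\Im u$ is bounded below and $\tilde u$ has bounded speed, so \eqref{cone} persists.

Integrating \eqref{Q} gives \eqref{formula}, up to the sum of the jumps of $\log|u|$.
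This sum is
\begin{equation}\label{jumps}
\Big[\log\Big|\frac u{\tilde u}\Big|\Big]_0^t
+\Re\int_0^t\Big(\frac1{\tilde u}-\frac1u\Big)\d\tilde u .
\end{equation}
By \eqref{cone} its modulus is at most
$\frac{A\delta}{\log(1/\rho)}\big(1+\int_{\rho^2}^{T+1}\d\tau/\tau\big)\le A\delta$.
Finally, $u$ stays in a truncated cone $\{|u|\le A\Im u,\ |u|\le A\}$, on which all the
functions in \eqref{formula} are bounded.
\end{proof}

\begin{lemma}\label{local}
In a regular history on $[0,t]$, let $s$ be the capacity of the latest particle on arm
$j$, with $s=1$ if there is none. For $|u|\le\sqrt s/A$,
\[
\log\frac{|F_t'(x_j+u)|}{\beta_j|u|}=\psi(u^2)+O(|u|),
\]
where $\psi(0)=0$ and $\psi$ has Lipschitz constant at most $A/s$. For real $u$ in this
range, $F_t(x_j+u)$ lies on that particle, if there is one.
\end{lemma}

\begin{proof}
Let the particle be the $m$th. Then $F_t=F_{t_m}\circ\Psi$, where $\Psi$ is generated by
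growth on the other arms. By \eqref{u}, $\Psi$ is holomorphic on a disc of fixed radius
about $x_j$, is real on the real axis, and satisfies
$\Psi(x_j+u)=\xi_m+\lambda u+O(u^2)$ with $\lambda\asymp1$. This gives the last assertion.
By \eqref{slit2},
\[
F_{t_m}'(\xi_m+u)/u=2\chi'(u^2)\,F_{t_{m-1}}'(\xi_m+i\ell+\chi(u^2)).
\]
By Koebe's theorem, the logarithm of the modulus of the right side is a harmonic function
of $u^2$ with bounded oscillation on $|u^2|\le s/A$. Its gradient on a smaller disc is
thus at most $A/s$. Composing with $\Psi$ rescales $u^2$ by $\lambda^2$ and adds an error
$O(|u|+|u|^3/s)=O(|u|)$. If there is no particle, use the Taylor expansion of $F_0$.
\end{proof}

On an arm which is not clean, $\beta_j$ may be large. However, some nearby point always
behaves like a well-exposed tip.

\begin{lemma}\label{strong}
In a regular history on $[0,t]$, for each $j$ there is a real $y$ with
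$|y-x_j(t)|\le A\delta\rho$ and $|F_t'(y+iv)|\le Av$ for $0<v\le1$.
\end{lemma}

\begin{proof}
By \eqref{koebe} it suffices to bound $\beta(y)=\lim_{v\downarrow0}|F'(y+iv)|/v$. When the
arm is clean, take $y=x_j$ and use Lemma~\ref{tip}. We now follow an unfinished group,
moving $y$ with the flow. Growth on the other arms changes $\beta(y)$ and $|y-x_j|$ by
bounded factors in total.

Suppose a slit of height $\ell$ is attached to arm $j$ at $\xi$. If $|y-\xi|>\ell$, then by
\eqref{slit} and \eqref{slit2} it changes $\beta(y)$ and $|y-\xi|$ by bounded factors. If
$|y-\xi|\le\ell$, replace $y$ by the new tip. In terms of the old map $F$, the new value
of $\beta$ is at most $A|F'(\xi+i\ell)|/\ell\le A|F'(y+i\ell)|/\ell\le A\beta(y)$. There
are fewer than $n_*$ such steps.
\end{proof}

\subsection{The derivative away from the tips}

When particle $m$ arrives, the old tip $x_{j_m}(t_{m-1})$ is left behind. We call the real
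trajectory $y_m$ starting from it a \emph{stub}. Let $b_m=\phi^2$, where $\phi$ solves
\eqref{phi} along $y_m$ and equals $1$ at time $t_{m-1}$. Then $b_m\ge1$. We assume that
no particle lands exactly on a tip or a stub, as is almost surely the case in the ALE.

\begin{proposition}\label{global}
In a regular history on $[0,t]$, for $0<\Im w\le1$ and with distances taken modulo $2\pi$,
\begin{equation}\label{lower}
|F_t'(w)|\ge A^{-1}\min\Big\{d_t(w),\ \min_m b_m|w-y_m|\Big\}.
\end{equation}
If particle $m$ belongs to the group $G$, then
\begin{equation}\label{stub}
b_m\ge\frac{d_t(y_m)^2}{A\,\Theta_G^2},\qquad d_t(y_m)^2\ge\frac{i_G\,\rho^2}A .
\end{equation}
If $G$ is unfinished, $y_m$ is within $L/4$ of the tip of its arm.
\end{proposition}

We need two lemmas. Call a jump of a tip $x_j$ by $\theta$ \emph{exceptional} for a
trajectory $z$ if $|z-x_j|<|\theta|$ just before the jump. Any other jump at most doubles
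$|z-x_j|$.

\begin{lemma}\label{blocks}
Along a trajectory of a regular history, real or not, $d_r(z(r))/\phi(r)$ increases by at
most a factor $A$ over any time interval with no exceptional jump.
\end{lemma}

\begin{lemma}\label{back}
Let $G$ be a group on arm $j$ of a regular history. Suppose that just before or just after
one of its jumps, $u$ has a value $u_0\in\HH$ with $|\Re u_0|\le\delta\rho$ and
$|u_0|\le A\sqrt{\delta_0}$. Then at all earlier times since the end of the preceding
group on arm $j$ (or since time $0$),
\[
|u|\le A(|u_0|+\rho),\qquad |\Re u|\le A(\delta\rho+\Im u).
\]
Moreover, all exceptional jumps of a trajectory in $\HH$ belong to a single group.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{blocks}]
Fix a small constant $h$ and cut the interval into consecutive blocks as follows. At the
start $r_0$ of a block, let $x_j$ be the nearest tip, $u=z-x_j$ and $R=|u(r_0)|\vee\rho$.
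The block ends when $a_j$ has increased by $R^2/100$, in which case it is \emph{full}, or
when time $h$ has elapsed, or when the interval ends.

The other tips start at distance at least $L/2$ from $z$. Since $z$ has bounded speed
while it is $L/4$ away from all tips, they stay at distance at least $L/4$ during the
block if $h$ and $\delta_0$ are small. So \eqref{simple} applies.

Suppose $|u(r_0)|\ge\rho$. The continuous function $\tilde u=u+S_j-S_j(r_0)$ is within
$\delta R/\log(1/\rho)$ of $u$, by (R2). Then \eqref{simple} shows that
$|u-u(r_0)|\le R/10$ throughout the block, and that the increments over the block satisfy
\begin{equation}\label{increment}
\Delta(u^2)=4\,\Delta a_j+O\big((\delta+h)R^2\big).
\end{equation}
As in \eqref{jumps}, the jumps of $\log|u|$ sum to $O(\delta/\log(1/\rho))$.

Suppose instead that $|u(r_0)|<\rho$. By (R1), $x_j$ jumps at most $n_*$ times in the
block. Between jumps $\d(u^2)=4\,\d a_j+O(|u|^2)\d r$. Hence $|u|\le2\rho$ and
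\eqref{increment} holds again. The jumps of $\log|u|$ sum to at most $n_*\log2$.

At most $A$ blocks are not full. In a string of consecutive full blocks we have
$R\le10\sqrt h$, so the nearest tip does not change. By \eqref{increment}, each of these
blocks increases $\Re u^2$ by at least $R^2/50$, while $|\Re u^2|\le R^2$ at its start.
So the string has boundedly many blocks with $R$ in any given dyadic interval. Altogether
there are at most $A\log(1/\rho)$ blocks, and at most $A$ of them have $R=\rho$. The jumps
therefore contribute at most $A$ to the increase of $\log(|u|/\phi)$, and so does the
continuous part. This suffices, because $d_r(z)=|u|$ at the start of each block and
$d_r(z)\le|u|$ at its end.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{back}]
Going backwards we meet at most $n_*$ jumps and particles of arm $j$, and these particles
are small. So the first bound follows from \eqref{simple}. Each such particle decreases
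$|\Re u|$, each jump changes it by at most $\delta\rho$, and each stretch of growth on the
other arms multiplies $|u|$ by at most $A$. As $\Im u$ can only increase, the second bound
follows.

Apply this at the last exceptional jump. Back to the end of the preceding group on the
same arm, $z$ is far from the other tips. At that time either $\Im z>\delta\rho$, or
$|u|\le A\delta\rho$. In the second case, going back through the large particle gives
$\Im z\ge\rho/A>\delta\rho$ by \eqref{slit2}. In both cases no earlier jump is exceptional.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{global}]
Let $G$ be a group on arm $j$. Let $r_G$ be the time at which its large particle is
completed, or $r_G=t$ if it is unfinished. By \eqref{simple}, a trajectory which is within
$\delta\rho$ of $x_j$ at a jump of $G$ stays within $A\sqrt{\delta_0}\le L/4$ of $x_j$
until $r_G$.

\emph{Step 1: the stubs.} Let $m\in G$. The ratio $|y_m-x_j|/\sqrt{b_m}$ is initially $0$.
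Until $r_G$, a jump by $\theta$ increases it by at most $|\theta|$, and between jumps its
logarithmic derivative is bounded. So it is at most $A\Theta_G$ at time $r_G$. This proves
\eqref{stub} if $G$ is unfinished.

If $G$ is finished, let $\tau(r)$ be the increase of $a_j$ since the arrival of its large
particle. We claim that
\begin{equation}\label{escape}
d_r(y_m(r))\ge\sqrt{\tau(r)}/A\qquad(r_G\le r\le t).
\end{equation}
The distance $b$ from $y_m$ to a neighbouring tip $x_l$ satisfies
$\dot b\ge\dot a_l/b-Ab$ while $b\le L/2$. Apply \eqref{barrier} from just after the
arrival of the large particle until time $r$. For the nearby tip $x_j$, take
$\lambda=\lambda'\sqrt{\tau(r)}$ with $\lambda'$ a small constant, $B=\dot a_j/\lambda$
and $e=\delta\sqrt{\tau(r)}$. For the other neighbour, take $\lambda=L/2$, $B=0$ and
$e=A\delta$. This proves \eqref{escape}, and the second bound in \eqref{stub} follows.
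It also shows that $y_m$ has no exceptional jump after $r_G$, so Lemma~\ref{blocks} gives
the first bound.

\emph{Step 2: crossing the exceptional group.} Let $z$ be the trajectory with $z(t)=w$. If
it has no exceptional jump, \eqref{lower} follows from \eqref{seed} and
Lemma~\ref{blocks}. Otherwise all its exceptional jumps lie in one group $G$, on arm $j$
say. Just before the first of them, the same argument gives
\begin{equation}\label{induct}
\phi\ge A^{-1}\min\Big\{|z-x_j|,\ \min_{m\in G}b_m|z-y_m|\Big\},
\end{equation}
where only stubs already created are included. We show that \eqref{induct} still holds at
time $r_G$. A stretch of growth on the other arms changes every term by a bounded factor.
So it is enough to lose a bounded factor at each particle of $G$.

Let such a particle have position $\xi$ and capacity $s$. At its jump $x_j$ becomes a stub
with $b=1$. So there is a stub $y$ of $G$ with $\phi\ge A^{-1}b|z-y|$. Put $u=z-\xi$ and
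$v=y-\xi$, and use hats for values after the particle has grown. If $|u-v|\ge|v|/10$, then
$\phi\ge|u|/A$, and \eqref{slit2} gives
$\hat\phi\asymp\phi|\hat u|/|u|\ge|\hat u|/A$. If $|u-v|<|v|/10$, we use that $f_s^{-1}$
extends univalently to the disc of radius $|v|$ about $v$. With $J=(f_s^{-1})'(v)$,
Koebe's theorem gives
\begin{equation}\label{transport}
\hat\phi\asymp\phi/J,\qquad|\hat z-\hat y|\asymp J|z-y|,\qquad\hat b=b/J^2 .
\end{equation}
Hence $\hat\phi\ge A^{-1}\hat b|\hat z-\hat y|$. This proves \eqref{induct} at time $r_G$.

\emph{Step 3: after the exceptional group.} Suppose $G$ is finished and $y$ is one of its
stubs. Let $z'$ be any complex trajectory. While $|z'-y|\le d_r(y)/2$,
\[
\frac{\d}{\d r}\log|z'-y|=-\Re\frac2{(z'-\xi)(y-\xi)}+O(1)\le A,
\]
where $\xi$ is the nearest translate of the growing tip. Also
$d_{r_G}(y)\le A\sqrt{\tau(r_G)}$ by \eqref{simple}. Together with \eqref{escape}, this
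shows that the flow from $r_G$ to $t$ is defined and univalent on the disc of radius
$\lambda_0d_{r_G}(y)$ about $y(r_G)$, for a constant $\lambda_0\in(0,1)$.

If the minimum in \eqref{induct} at time $r_G$ is at least $\lambda_0|z-x_j|/4$, then
Lemma~\ref{blocks} gives $\phi(t)\ge d_t(w)/A$. Otherwise it is attained at a stub $y$,
and $|z-y|\le\lambda_0d_{r_G}(y)/3$ because $b\ge1$. Then \eqref{transport} holds for the
flow from $r_G$ to $t$, and \eqref{lower} follows.
\end{proof}

\section{Removing the regularisation}\label{prob}

We now work under the hypotheses of Theorem~\ref{main} with $\eta>1$. Put $q=\eta-1$, fix
a sufficiently small $\kappa>0$ and a sufficiently large constant $A_1$, and set
\[
\rho^2=\eps^{1+\kappa},\quad\delta=\eps^\kappa,\quad M=\eps^{-1/q-\kappa},\quad
D=\sigma M,\quad N=\lceil A_1/\eps\rceil .
\]
Take $n_*=1$ if $\alpha\le0$, and $n_*>\alpha/(\kappa q)$ if $\alpha>0$. We have
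$NM^{-q}\to0$. Since $g>\frac12+\frac1q$, we also have $D\le\delta^2\rho$.

Let $\nu$ be the first $n$ such that $t_n\ge T$, or $n=N$, or $|\theta_n|>D$, or the first
$n$ particles fail to form a regular history. Let $\mathcal E$ be the event that
$t_\nu\ge T$, $|\theta_\nu|\le D$, and the first $\nu$ particles form a regular history.

\begin{proposition}\label{good}
$\P(\mathcal E)\to1$.
\end{proposition}

We first estimate a single step. Write
\[
V_n=|F_{t_{n-1}}'(\xi_n+i\sigma)|/\sigma,\qquad\text{so that}\qquad
s_n=e^{\alpha\sigma}\eps\,V_n^{-\alpha}.
\]
Let $\Theta_j$ be the current value of $\Theta_G$ for the unfinished group on arm $j$,
with $\Theta_j=0$ if the arm is clean.

\begin{lemma}\label{step}
On $\{n<\nu\}$ we have $\int_0^{2\pi}|F_{t_n}'(x+i\sigma)|^{-\eta}\d x\asymp\sigma^{-q}$
and $V_{n+1}\ge A^{-1}$. Writing $\P_n=\P(\,\cdot\mid\cF_n)$, for all $j$ and $v\ge1$,
\begin{align}
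\P_n(j_{n+1}=j,\ V_{n+1}\le A)&\ge A^{-1},\label{hit}\\
\P_n(V_{n+1}>v,\ |\theta_{n+1}|\le D)&\le Av^{-q},\label{Vtail}\\
\P_n(j_{n+1}=j,\ \sigma v<|\theta_{n+1}|\le D)
&\le Av^{-q}+A\big(\Theta_j/(\sigma v)\big)^{2\eta},\label{tail}\\
\P_n(|\theta_{n+1}|>D)&\le AM^{-q}+A\sum_G(\Theta_G/D)^\eta(1+i_G)^{-\eta}.\label{far}
\end{align}
\end{lemma}

\begin{proof}
For $w=x+i\sigma$, Proposition~\ref{global} gives $|F_{t_n}'(w)|\ge\sigma/A$ and
\begin{equation}\label{density}
|F_{t_n}'(w)|^{-\eta}\le A\,d_{t_n}(w)^{-\eta}+A\sum_mb_m^{-\eta}|w-y_m|^{-\eta}.
\end{equation}
The $m$th term has integral at most $A\sigma^{-q}b_m^{-\eta}$. At most $kn_*$ stubs belong
to unfinished groups. For a finished group, \eqref{stub} gives
$b_m^{-1}\le A(\Theta_G/D)^2/i_G$, and $\Theta_G\le n_*D$. Each value $i_G\ge1$ occurs at
most once on each arm, and $\eta>1$. So the whole integral is at most $A\sigma^{-q}$. By
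Lemma~\ref{strong} and Koebe's theorem, near each tip there is an interval of length
$\sigma$ on which $|F_{t_n}'(w)|\le A\sigma$. This gives the matching lower bound and
\eqref{hit}.

The $m$th term of \eqref{density} may be omitted wherever $|w-y_m|\ge d_{t_n}(w)/2$. On
$\{|x-x_j|\le D\}$ this leaves only the stubs of the unfinished group on arm $j$.
Integrating the minimum of $(\sigma v)^{-\eta}$ and these boundedly many terms gives
\eqref{Vtail}. On $\{d_{t_n}(x)>R\}$ we may omit the stubs with $d_{t_n}(y_m)\le R/2$, and
the others have $b_m^{-1}\le A(\Theta_G/R)^2$. Taking $R=\sigma v$ gives \eqref{tail}.
Taking $R=D$, and using the bound above for finished groups, gives \eqref{far}.
\end{proof}

If $\alpha\le0$, every particle up to $\nu$ is large, and Lemmas~\ref{tip} and~\ref{local}
give $V_n\asymp\langle\theta_n/\sigma\rangle$ when $|\theta_n|\le D$. If $\alpha>0$, then
$s_n\le A\eps$. In both cases
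\[
s_n\le\smax:=A\eps M^{\max(-\alpha,0)}\qquad(n\le\nu,\ |\theta_n|\le D),
\]
and $\smax\to0$ because $\alpha>-q$. For $\alpha>0$, \eqref{Vtail} gives
\begin{equation}\label{small}
\P_n(s_{n+1}<\rho^2,\ |\theta_{n+1}|\le D)\le A\eps^{\kappa q/\alpha}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{good}]
In this proof, sums over a group include only particles $n\le\nu$ with $|\theta_n|\le D$.
By \eqref{hit}, the upper bounds of Lemma~\ref{step} remain valid if we also condition on
the arm of the next particle. Let $\P_G$ and $\E_G$ denote conditioning on the past at the
end of the group preceding $G$ on its arm (or at time $0$).

If $\P(\Theta>\sigma v)\le Av^{-q}$ for all $v$, then
$\E\min\{1,(\Theta/(\sigma v))^{2\eta}\}\le Av^{-q}$, since $2\eta>q$. Applying
\eqref{tail} to the at most $n_*$ particles of $G$ in turn, we obtain
\begin{equation}\label{grouptail}
\P_G(\Theta_G>\sigma v)\le Av^{-q},\qquad\Theta_G\le n_*D .
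\end{equation}

\emph{Step 1: offsets larger than $D$.} By \eqref{hit}, any non-negative adapted sequence
$H_n$ satisfies
\begin{equation}\label{own}
\E\sum_{n<\nu}H_n\le A\,\E\sum_{n<\nu}H_n1\{j_{n+1}=j\}.
\end{equation}
Apply this to the term of \eqref{far} belonging to a group $G$ on arm $j$. Each value of
$i_G$ occurs at most $n_*$ times on the right. So $G$ contributes at most
$A\,\E(\Theta_G/D)^\eta\le AM^{-q}$, by \eqref{grouptail}. Hence
$\P(|\theta_\nu|>D)\le ANM^{-q}\to0$.

\emph{Step 2: capacities.} By \eqref{hit}, each particle has conditional probability at
least $A^{-1}$ of having capacity at least $\eps/A$. For large $A_1$ it follows that
$\P(\nu=N,\ t_\nu<T)\to0$. On $\{|\theta_\nu|\le D\}$, condition (R1) holds automatically
if $\alpha\le0$. If $\alpha>0$, it fails with probability at most
$AN\eps^{n_*\kappa q/\alpha}\to0$, by \eqref{small}.

\emph{Step 3: the mean offset.} Let $S_G=\sum_{m\in G}\theta_m$. We claim that
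$|\E_GS_G|\le\mu$, where $\mu$ is deterministic and
\begin{equation}\label{mu}
\sqrt N\mu\le\delta^2\rho .
\end{equation}
If $\eta\le3$, then $M\ge\eps^{-1/2}$, and \eqref{grouptail} gives
\begin{equation}\label{mu1}
\E_G\Theta_G\le A\sigma(1+M^{1-q})\log N\le AD\sqrt\eps\log N .
\end{equation}
This proves the claim for small $\kappa$, as $D/\rho\le\eps^{g-1/2-1/q-3\kappa/2}$.

Now let $\eta>3$. Consider a particle whose predecessor on its arm has capacity $s$, and
let $R+\sigma\le\sqrt s/A$. The squares of the points $\sigma(\pm X+i)$ differ by
$4\sigma^2|X|$ in modulus. Also $\beta_j\ge A^{-1}$ by \eqref{lower}. By
Lemma~\ref{local}, the conditional density of $X=\theta/\sigma$ on $|\theta|\le R$ is
therefore at most $A\langle X\rangle^{-\eta}$, and its values at $\pm X$ differ by at most
$A(\sigma+\sigma^2/s)\langle X\rangle^{1-\eta}$. As $\eta>3$, the conditional mean of
$\theta1\{|\theta|\le R\}$ has modulus at most
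\begin{equation}\label{mu2}
A\sigma(\sigma+\sigma^2/s).
\end{equation}
For the first particle of $G$ we may take $R=D$, and $s\ge\rho^2$. When $\alpha\le0$ there
are no others.

When $\alpha>0$, put
\[
X_*=(\eps/\sigma^2)^{1/(2+\alpha)}\to\infty .
\]
For the later particles take $R=\min\{D,\lambda\sigma X_*\}$, with $\lambda$ a small
constant. By \eqref{grouptail}, offsets with $R<|\theta|\le D$ contribute at most
$A\sigma X_*^{1-q}$ to $|\E_GS_G|$. Let $V$ be the value of $V_n$ for the predecessor. By
\eqref{Vtail}, the case $V>X_*$, $|\theta|\le R$ contributes at most
$ARX_*^{-q}\le A\sigma X_*^{1-q}$. If $V\le X_*$, then $s\ge(\sigma X_*)^2$, so
\eqref{mu2} applies, and
\[
\sigma^2/s\le X_*^{-2}(V/X_*)^\alpha\le X_*^{-2}(V/X_*)^{\min(\alpha,\,q-1)}.
\]
By \eqref{Vtail} the right side has mean at most $A(\sigma^2/\eps+X_*^{1-q})$. We may
therefore take $\mu=A\sigma(\sigma+\sigma^2/\rho^2+X_*^{1-q})$, omitting the last term if
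$\alpha\le0$. Then
\[
\frac{\sqrt N\mu}\rho\le A\eps^{-3\kappa/2}\Big(\eps^{2g-1}+\eps^{3g-2}
+\eps^{(g-\frac12)\frac{\alpha+2q}{\alpha+2}-\frac12}1\{\alpha>0\}\Big).
\]
The exponents in the bracket are positive by \eqref{gstar}, so \eqref{mu} holds for small
$\kappa$.

\emph{Step 4: condition (R2).} We have $|S_G|\le n_*D$. By the Azuma--Hoeffding inequality
and a union bound, with probability tending to $1$ every string of $m\le N$ consecutive
groups on an arm has $|\sum S_G|\le m\mu+D\sqrt m\log N$. Suppose an interval $I$ contains
jumps from $m$ groups on arm $j$. Then $a_j(I)\ge(m-1)\rho^2$, and at most two of these
groups are only partly included. Hence
\begin{equation}\label{R2bound}
|S_j(I)|\le A\,\frac{\sqrt N\mu+D\log N}\rho\,\big(\sqrt{a_j(I)}\vee\rho\big).
\end{equation}
The fraction is at most $A\delta^2\log N$, which gives (R2).
\end{proof}

\section{Tip growth to Laplacian path model}\label{limit}

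\subsection{Lipschitz bound on the locations and weights}

Let $\cA$ be the set of continuous histories on $[0,T]$, and write
$\|v\|_t=\sup_{r\le t}|v(r)|$. For the trajectories of Lemma~\ref{tip}, \eqref{u} and
\eqref{cone} give
\begin{equation}\label{square}
\d(\tilde u^2)=\sum_lH_l(\tilde u,x)\,\d a_l
+O(\|S\|_t)\big(\tau^{-1/2}\d a_j+\d r\big),
\end{equation}
where $H_j=2u\cot(u/2)$ and $H_l=2u^2R_l$ for $l\ne j$. The error has total mass
$O(\|S\|_t)$.

The function $\partial_uH_l/u$ is continuous on the closed truncated cone. Any two points
of the cone satisfy
\begin{equation}\label{root}
|u-u'|\,(|u|+|u'|)\le A|u^2-u'^2| .
\end{equation}
So on the cone $H_l$ is a Lipschitz, indeed $C^1$, function of $(u^2,x)$. For $a\in\cA$,
Gr\"onwall's inequality now shows that the trajectories converge uniformly as
$y\downarrow0$. Thus $\omega_j$ and $\beta_j$ exist, \eqref{formula} holds for
$\log\beta_j$ with $y=0$, and $\beta_j\asymp1$. The weights $p_j[a]$ in \eqref{lpm} are
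therefore at least some constant $2p_0>0$. Let $\cA_*$ consist of those $a\in\cA$ with
$\dot a_j\ge p_0$ for all $j$.

\begin{proposition}\label{lipschitz}
Let $(a,S)$ be a continuous or regular history, let $a'\in\cA_*$, and put
$e=\|a-a'\|_t+\|S\|_t$ for $0<t\le T$. Then $\|x-x'\|_t\le Ae$. If the history ends at
time $t$ with arm $j$ clean, then
\[
|\beta_j(t)-\beta_j'(t)|\le A(e/\sqrt t+\delta),\qquad
|\omega_j(t)-\omega_j'(t)|\le A\sqrt e .
\]
Moreover, for $t<t'\le T$ we have $|\beta_j'(t')-\beta_j'(t)|\le A(t'-t)/\sqrt t$ and
$|\omega_j'(t')-\omega_j'(t)|\le A\sqrt{t'-t}$.
\end{proposition}

\begin{proof}
Subtract the equations \eqref{flow} for $x$ and $x'$, and write each difference of
integrals as
\[
\int H\,\d a_l-\int H'\,\d a_l'=\int(H-H')\,\d a_l+\int H'\,\d(a_l-a_l').
\]
As $H'$ is bounded and has bounded variation in time, the last term is $O(e)$ after
integration by parts. Gr\"onwall's inequality gives $\|x-x'\|_t\le Ae$.

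The same argument, applied to \eqref{square} backwards from $t$, gives
$|\tilde u^2-u'^2|\le Ae$. By \eqref{cone}, $|u'(r)|\ge\sqrt{t-r}/A$. So \eqref{root}
yields
\begin{equation}\label{udiff}
|u(r)-u'(r)|\le A\min\big\{\sqrt e,\ e/\sqrt{t-r}\big\}.
\end{equation}
Since $\omega_j(t)=F_0(x_j(0)+u(0))$, the bound on $\omega_j$ follows. Next subtract the
two versions of \eqref{formula}. The first terms differ by at most $Ae/\sqrt t$. Split
the integrals as above. The bound \eqref{udiff} has integral $O(e)$, and $u'$ has bounded
variation by \eqref{u} and \eqref{cone}. So the integrals differ by at most $Ae$.

Finally, the trajectory ending at the tip at time $t'$ has $|u(t)^2|\le A(t'-t)$.
Comparing it on $[0,t]$ with the one ending at time $t$ gives \eqref{udiff} with
$e=t'-t$. The integral over $[t,t']$ in \eqref{formula} adds only $O(t'-t)$.
\end{proof}

Define $\Gamma:\cA\to\cA_*$ by $\Gamma(a)(t)=\int_0^tp[a](r)\,\d r$. For $a,a'\in\cA_*$ we
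have shown that
\begin{equation}\label{Gamma}
|\Gamma(a)(t)-\Gamma(a')(t)|\le A\int_0^t\|a-a'\|_r\,\frac{\d r}{\sqrt r}.
\end{equation}

\begin{corollary}\label{wellposed}
The LPM exists and is unique, and $\bar K_t=K_0\cup\bigcup_j\bar\omega_j([0,t])$.
\end{corollary}

\begin{proof}
By \eqref{Gamma}, $\Gamma$ is a contraction of $\cA_*$ for the norm
$\sup_te^{-C\sqrt t}|v(t)|$ when $C$ is large. Its fixed point is $\bar a$. A point
$F_0(z)$ lies in $\bar K_t$ exactly when the trajectory from $z$ reaches $\R$ by time $t$.
This can happen only at a tip, since elsewhere the vector field is smooth and preserves
$\R$. A trajectory arriving at a tip does so inside the cone, by \eqref{solved} with
$y=0$. By uniqueness for \eqref{square}, it is the trajectory defining $\bar\omega_j$.
\end{proof}

\begin{lemma}\label{linear}
Let $\mathcal C$ be the space of continuous $v:[0,T]\to\R^k$ with $v(0)=0$ and
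$\sum_jv_j=0$. There is a bounded linear operator $\cL$ on $\mathcal C$ such that, for
every Lipschitz $v\in\mathcal C$,
\[
\|\Gamma(\bar a+\lambda v)-\bar a-\lambda\cL v\|_T=o(\lambda)\quad\text{as }\lambda\to0.
\]
The operator $I-\cL$ has a bounded inverse.
\end{lemma}

\begin{proof}
For small $\lambda$ we have $\bar a+\lambda v\in\cA_*$. Fix $t>0$. The equations for $x$
and $u^2$ have $C^1$ vector fields, multiplied by the bounded coefficients
$\dot{\bar a}_l+\lambda\dot v_l$. Their solutions are therefore differentiable at
$\lambda=0$, with derivatives linear in $v$. The same holds for $u(r)$ when $r<t$, and by
\eqref{udiff} its difference quotients are $O((t-r)^{-1/2})$. Dominated convergence in
\eqref{formula} shows that $p[\bar a+\lambda v](t)$ is differentiable, with derivative
linear in $v$. Its difference quotients are $O(t^{-1/2})$, so we may integrate in $t$ to
obtain $\cL v$. By \eqref{Gamma},
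$|\cL v(t)|\le A\int_0^t\|v\|_r\,r^{-1/2}\d r$. Hence $\cL$ extends to $\mathcal C$, and it
is a contraction for the weighted norm above.
\end{proof}

\subsection{Gr\"onwall-type bound on the capacities}

We return to the ALE. If $n\le\nu$ and all arms are clean at time $t_{n-1}$, put
\[
Y_n=s_n\big(e_{j_n}-p(t_{n-1})\big)1\{|\theta_n|\le D\}.
\]
Otherwise put $Y_n=0$. With $n(t)=\min\{n:t_n\ge t\}\wedge\nu$, define the martingale
\[
W(t)=\sum_{n\le n(t)}\big(Y_n-\E[Y_n\mid\cF_{n-1}]\big).
\]
Let $U$ be the total capacity of the particles $n\le\nu$ which arrive while some arm is
not clean.

\begin{proposition}\label{gronwall}
We have $\|W\|_T\to0$ and $U\to0$ in probability. On $\mathcal E$, for all $a'\in\cA_*$
and $t\le T$,
\begin{equation}\label{key}
|a(t)-W(t)-\Gamma(a')(t)|\le A\int_0^t\|a-a'\|_r\,\frac{\d r}{\sqrt r}+A(\delta+\smax+U).
\end{equation}
\end{proposition}

\begin{proof}
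Suppose all arms are clean. For $|X|\le M$, Lemma~\ref{local} gives
\begin{equation}\label{profile}
|F_{t_{n-1}}'(x_j+\sigma X+i\sigma)|=\sigma\beta_j\langle X\rangle(1+O(\delta)).
\end{equation}
The attachment density involves the power $-\eta$ of this quantity, and the capacity
involves the power $-\alpha$. Therefore
\[
\E\big[s_n1\{j_n=j,\ |\theta_n|\le D\}\mid\cF_{n-1}\big]
=C_n\,\beta_j^{-\zeta}(1+O(\delta)),
\]
where $C_n$ does not depend on $j$, and $C_n\le A\eps$ because $\zeta>1$. It follows that
$|\E[Y_n\mid\cF_{n-1}]|\le A\eps\delta$ and $\E|Y_n|^2\le A\eps\smax$. Doob's inequality
gives $\E\|W\|_T^2\le A\smax\to0$.

If $\alpha\le0$ then $U=0$. If $\alpha>0$, apply \eqref{own} to the indicator that arm $j$
is not clean. The sum on the right is at most the number of small particles before $\nu$.
So $\E U\le A\eps N\eps^{\kappa q/\alpha}\to0$ by \eqref{small}.

On $\mathcal E$ we now have
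\[
a(t)=W(t)+\sum_{n\le n(t)}s_n\,p(t_{n-1})+O(\delta+\smax+U).
\]
Suppose $t_{n-1}\ge\smax$, all arms are clean at $t_{n-1}$, and
$t_{n-1}<r\le t_n\wedge T$. Then Proposition~\ref{lipschitz} gives
\[
|p(t_{n-1})-p[a'](r)|\le A\big(\|a-a'\|_r+\delta+\smax\big)/\sqrt r .
\]
The remaining times have total length at most $U+2\smax$. Integrating gives \eqref{key}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eta>1$. Take $a'=\bar a=\Gamma(\bar a)$ in \eqref{key}. Since $r^{-1/2}$ is
integrable, Gr\"onwall's inequality gives
\[
\|a-\bar a\|_T\le A\big(\|W\|_T+\delta+\smax+U\big)\quad\text{on }\mathcal E .
\]
By Propositions~\ref{good}, \ref{gronwall} and~\ref{lipschitz}, both $a-\bar a$ and
$x-\bar x$ tend to $0$ uniformly, in probability. Hence
$\sum_j\int\varphi(t,x_j(t))\,\d a_j$ converges to its LPM counterpart for every continuous
$\varphi$ on the cylinder. This is convergence of the driving measures.

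For the clusters, consider the times $t_n\le T$ at which arm $j$ is clean. They leave no
gap in $[0,T]$ longer than $U+2\smax$. At these times $\omega_j-\bar\omega_j$ tends to $0$
uniformly, by Proposition~\ref{lipschitz}. In view of Corollary~\ref{wellposed}, it remains
to show that each group lies within $A\smax$ of the position of its tip just before the
group began.

By Lemma~\ref{back}, the preimage of the group at that time consists of points $x_j+u$
with $|u|\le A\sqrt{\smax}$ and $|\Re u|\le A(\delta\rho+\Im u)$. On this star-shaped
region $|F'(x_j+u)|\le A|u|$. For $\Im u\ge\delta\rho$ this follows from Lemma~\ref{tip}
and Koebe's theorem, and otherwise from Lemma~\ref{local}. Integrating proves the claim,
and so the Hausdorff convergence. Carath\'eodory convergence follows from the kernel
theorem \cite[Theorem 1.8]{Pom}.

Now let $\eta=1$ and $\alpha=0$. Take $\rho^2=\delta=\cc$, $D=\cc^3$, $M=D/\sigma$,
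$n_*=1$ and $N=\lceil T/\cc\rceil$. Any history of at most $N$ particles with offsets at
most $D$ is regular, and its stubs have $b_m^{-1}\le AD^2/\cc$. By Lemma~\ref{local}, the
normalising integral is at least $A^{-1}\log(D/\sigma)\ge A^{-1}\log(1/\sigma)$.
Integrating \eqref{density} gives
\[
\P(\mathcal E^c)\le AN\Big(\frac{\log(1/\cc)}{\log(1/\sigma)}+\frac{ND^2}\cc\Big)\to0 .
\]
Proposition~\ref{gronwall} holds with $\smax=\cc$ and $U=0$, since $C_n\le A\cc$ is now
immediate. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{failure} and Corollary~\ref{conj}]
Pass to a sequence along which $\eps$ is bounded below. By \eqref{seed} and the simple
zeros of $F_0'$, the variable $\theta_1/\sigma$ is tight, and so is $\log(s_1/\eps)$.
Hence $\P(s_1\ge T)\ge\frac12$ eventually, for all small $T$. On this event the cluster is
contained in $K_0\cup F_0(\xi_1+i\R_+)$, whether or not the last particle is truncated at
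capacity $T$. As $\theta_1\to0$, any limit of such clusters is contained in
$K_0\cup F_0(x_j(0)+i\R_+)$ for a single $j$. But $\bar K_T$ contains the images of points
of $\HH$ arbitrarily close to each $x_l(0)$. This proves the proposition.

Under \eqref{higgs} we have $\eps=\cc^{1-\alpha\gamma_H}$. If $\alpha\gamma_H\ge1$, the
proposition applies. If $0\le\alpha\gamma_H<1$, then $\eps\to0$ and
$\sigma\le\eps^{\gamma_H}$ with $\gamma_H>g_*$, so Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{branching}]
Suppose $g>g_1$. By \eqref{Vtail} and Proposition~\ref{good}, with probability tending to
$1$ all particles up to time $T$ have $V_n\le M$ and $|\theta_n|\le D$. Their capacities
are then at least $\eps M^{-\alpha}$, which is much larger than $D^2$ if $\kappa$ is small.
By Lemma~\ref{local}, each particle is attached to its predecessor on its arm, or to the
seed if it has none. So there is no branch point.

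Suppose $g<g_1$. Then $\eps X_*^q\to0$, and in particular $2X_*\le M$. Let $n<\nu$ and
suppose particle $n$ is large. By \eqref{profile}, with conditional probability at least
$A^{-1}X_*^{-q}$, particle $n+1$ lands on particle $n$ with
$\theta_{n+1}/\sigma\in[X_*,2X_*]$. In that case $s_{n+1}\asymp\theta_{n+1}^2$. By
\eqref{slit2}, the new slit map is then real with derivative $\asymp1$ on the interval of
radius $\sigma$ about the stub $y_{n+1}$. So $F_{t_{n+1}}$ maps this interval into
particle $n$, and $|F_{t_{n+1}}''(y_{n+1})|\le A$. By Koebe's theorem and \eqref{koebe},
$|F_{t_{n+1}}'(x+i\sigma)|\le A\sigma$ on the interval.

The new history is regular with parameters $2\delta$ and $n_*+1$, so its normalising
integral is at most $A\sigma^{-q}$, as in Lemma~\ref{step}. Thus particle $n+2$ also lands
on particle $n$ with conditional probability at least $A^{-1}$.

On $\mathcal E$ we have $\nu\ge T/(A\eps)$. By \eqref{small}, with probability tending to
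$1$ only $o(1/\eps)$ of these particles are small. Using even $n$ only, we obtain at least
$1/(A\eps)$ successive trials. Each produces a new branch point with conditional
probability at least $A^{-1}X_*^{-q}$. As $\eps^{-1}X_*^{-q}\to\infty$, comparison with a
binomial variable finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clt}]
Keep $M$, $D$ and $N$, but now take $\rho^2=\eps^{1+\kappa}M^{-\alpha}$,
$\delta=\eps^{1/2+\kappa}$ and $n_*=1$. Since $g>g_1+\frac12$, we have
$D/\rho\le\eps^{1/2+2\kappa}$ for small $\kappa$. By \eqref{profile}, every particle with
$|\theta_n|\le D$ is large. So all arms stay clean, (R1) holds and $U=0$. The bounds
\eqref{mu1} and \eqref{mu2} give $\mu\le AD\sqrt\eps\log N$, so \eqref{R2bound} again
implies (R2). Thus Propositions~\ref{good} and~\ref{gronwall} hold with these parameters,
and the last term of \eqref{key} is $o(\sqrt\eps)$.

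Write $\tilde s_n=s_n1\{n\le\nu,\ |\theta_n|\le D\}$. By \eqref{profile}, the conditional
covariance of $Y_n/\sqrt\eps$ is
\[
\E[\tilde s_n\mid\cF_{n-1}]\,\Big(\frac{I_{\eta+2\alpha}}{I_{\eta+\alpha}}
\sum_lp_l\beta_l^{-\alpha}(e_l-p)(e_l-p)^{\mathsf T}+o(1)\Big),
\]
with $p$ and $\beta$ evaluated at $t_{n-1}$. In the sum over $n\le n(t)$ we may replace
$\E[\tilde s_n\mid\cF_{n-1}]$ by $\tilde s_n$, since the difference is a martingale with
variance $O(\eps)$. By Theorem~\ref{main} and Proposition~\ref{lipschitz}, the sum then
converges in probability to the integral of \eqref{cov} over $[0,t]$. The increments of
the martingale $W/\sqrt\eps$ are $O(\sqrt\eps)$. Martingales with vanishing jumps, whose
predictable covariances converge to a continuous deterministic function, converge to the
Gaussian martingale with that covariance \cite[Theorem 7.1.4]{EK}. So
$W/\sqrt\eps\Rightarrow B$.

By Skorokhod's representation we may assume that, almost surely, $W/\sqrt\eps\to B$
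uniformly and $\mathcal E$ holds eventually. Put $Z=(I-\cL)^{-1}B$. Given $h>0$, choose a
Lipschitz $v\in\mathcal C$ with $\|v-Z\|_T\le h$, and let $a'=\bar a+\sqrt\eps\,v$. By
Lemma~\ref{linear},
\[
\|a'-\Gamma(a')-W\|_T\le\sqrt\eps\,\|v-\cL v-B\|_T+o(\sqrt\eps)\le(Ah+o(1))\sqrt\eps .
\]
The inequality \eqref{key} is pathwise, so it applies to this random $a'$. Gr\"onwall's
inequality gives $\|a-a'\|_T\le(Ah+o(1))\sqrt\eps$. As $h$ was arbitrary,
$(a-\bar a)/\sqrt\eps\to Z$.
\end{proof}

\end{document}
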